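\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\txtd{{\textnormal{d}}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\title{Extensive chaos for stochastic reaction-diffusion systems and the dimension of their attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

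\begin{abstract}
We construct an autonomous reaction-diffusion system with additive space-time white noise on a circle of length $L$ for which the dimension of the random attractor, the number of positive Lyapunov exponents and their sum are bounded from above and below by positive multiples of $L$. The reaction term and the noise intensity do not depend on $L$. The system has a unique stationary distribution, and without noise all its solutions tend to zero. The proof extracts independent random phases from the stationary solution and combines them with a subharmonicity argument in many complex variables.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the size of the random attractor, and the dynamics on it, for stochastic reaction-diffusion systems
\begin{align}\label{eq:main}
\begin{cases}
\txtd u=[\partial_x^2u+F(u)]~\txtd t+\sigma\,\txtd W_t, & x\in\T_L:=\R/L\Z,\\
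u(0)=u_0,
\end{cases}
\end{align}
where $u$ takes values in $\R^\ell$, the reaction term $F:\R^\ell\to\R^\ell$ is dissipative, $\sigma>0$, and $W$ is a cylindrical Wiener process. Thus every component is forced by its own space-time white noise. We fix $F$ and $\sigma$ and let $L$ be large.

Random attractors for parabolic equations with infinite-dimensional additive noise are known to exist in considerable generality. Kuehn, Neam\c{t}u and Sonner~\cite{KNS} allow random non-autonomous generators, and Blessing, Seitz, Sonner and Tang~\cite{BSST} also allow superlinear drifts. Upper bounds for the dimension are available as well~\cite{Deb,KNS}; for~\eqref{eq:main} with Lipschitz drift these methods give a bound of order $L$. Much less is known about how large the attractor really is. Without noise, or with linear multiplicative noise, lower bounds come from the unstable manifold of an equilibrium~\cite{BV,CLR}. Non-degenerate additive noise destroys equilibria, and in many cases the attractor collapses to a single point. This happens for scalar equations~\cite{CCLR,FGS} and for classes of gradient systems with small noise~\cite{GT}; see~\cite{BGV} for recent results of this kind for singular equations.

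The opposite behavior is expected for turbulent systems. Following Ruelle~\cite{Rue1}, one speaks of \emph{extensive chaos} if the number of positive Lyapunov exponents and the dimension of the attractor are proportional to the volume. Extensive upper bounds were obtained for the deterministic and stochastic Ginzburg-Landau equations in~\cite{CE,Rou}. Lower bounds are known for uniformly expanding coupled map lattices~\cite{BS} and for the topological entropy of some deterministic equations~\cite{TZ}. They rely on uniform hyperbolicity on an invariant set, from which Gaussian noise drives the solution away. For additive white-in-time noise, positivity of the top exponent has been proved in finite dimensions, for instance for the Lorenz 96 model, Galerkin truncations of the Navier-Stokes equations and the Hopf normal form~\cite{BBPS,BPS,ChE}. These results do not give a number of positive exponents that grows with the size of the system.

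\medskip
Our main result, Theorem~\ref{thm:main}, shows that extensive chaos occurs for~\eqref{eq:main}. Given $\sigma>0$, we write down a globally Lipschitz $F$ such that for all large $L$, almost surely,
\begin{equation}\label{eq:result}
cL\le N_+\le\dim_H\cA(\omega)\le\dim_f\cA(\omega)\le CL,
\qquad cL\le\sum_{\lambda_i>0}\lambda_i\le CL .
\end{equation}
Here $\cA$ is the random attractor, $\dim_H$ and $\dim_f$ are the Hausdorff and fractal dimensions, $\lambda_i$ are the Lyapunov exponents of the unique stationary distribution, and $N_+$ is the number of positive ones. The instability is caused by the noise, since the deterministic system has the attractor $\{0\}$. We know of no earlier proof of extensive chaos for a stochastic partial differential equation with non-degenerate noise, and of no earlier example of this type in which the upper bound for the dimension has the correct order.

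The difficulty is to bound from below the growth of $k$-dimensional volumes, with $k$ of order $L$, uniformly in $L$. There is no spectral gap uniform in $L$, and the linearization has sign-changing coefficients, so its solutions may cancel or move to high frequencies. We do not follow these solutions. Instead, we condition on most of the stationary trajectory, in such a way that one independent uniform angle remains in each of about $kT$ small space-time squares. A $k\times k$ minor of the linearized flow at time $T$ is then a holomorphic function of these angles. For suitable \emph{complex} angles the linear equation does have an invariant cone, and the modulus and winding numbers of the minor can be estimated. Convexity transfers the estimate to real angles.

Complexification of a single phase goes back to Herman~\cite{Her} and Sorets and Spencer~\cite{SS}. The use of convexity together with integer slopes appears in Avila's work~\cite{Avi} and in the theory of Ronkin functions~\cite{PR}. Our extraction of the angles uses slice sampling~\cite{Neal} and is similar in spirit to the Bernoulli decompositions of~\cite{AGKW}. The system contains a long linear chain which imitates a time delay, a classical device~\cite{Mac}.

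The reaction term is designed for this argument: it has many components and an arbitrary but finite degree of smoothness. We make no claim about specific models such as the Ginzburg-Landau equation, about higher space dimensions, or about Pesin's entropy formula.

\medskip
Section~\ref{sec:prelim} collects the facts we need on attractors and Lyapunov exponents, including the upper bound. Section~\ref{sec:abstract} contains the deterministic estimate for minors. In Section~\ref{sec:main} we introduce the system, construct the angles and prove~\eqref{eq:result}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random dynamical systems}

Let $L\ge1$ and $X=L^2(\T_L;\R^\ell)$, with unnormalized Lebesgue measure. We write $(\Omega,\cF,\P,(\theta_t)_{t\in\R})$ for the Wiener shift of the two-sided process $W$. A random attractor is a compact invariant random set which attracts all tempered sets in the pullback sense; see~\cite[Section 2]{BSST} for the terminology.

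\begin{assumptions}\label{ass}
We have $F(u)=-\Lambda u+F_0(u)$, where all eigenvalues of the matrix $\Lambda$ have positive real part, and $F_0\in C^2(\R^\ell;\R^\ell)$ is bounded together with its first two derivatives.
\end{assumptions}

The semigroup $S(t)=e^{t(\partial_x^2-\Lambda)}$ satisfies, with constants independent of $L$,
\begin{equation}\label{eq:S}
\|S(t)\|_{X\to H^1}\le C(1+t^{-1/2})e^{-ct},\qquad \|S(t)\|_{L^1\to X}\le C(1+t^{-1/4}).
\end{equation}
Let $Z(\theta_t\omega)=\sigma\int_{-\infty}^tS(t-t')\,\txtd W_{t'}$ be the stationary Ornstein-Uhlenbeck process, which is continuous and tempered in $X$. Then~\eqref{eq:main} generates the random dynamical system $\phi(t,\omega,u_0)=v(t)+Z(\theta_t\omega)$, where
\begin{equation}\label{eq:v}
v(t)=S(t)(u_0-Z(\omega))+\int_0^tS(t-t')F_0\big(v(t')+Z(\theta_{t'}\omega)\big)~\txtd t'.
\end{equation}
The next lemma is standard. Its last part is the smoothing argument also used in~\cite{KNS}.

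\begin{lemma}\label{lem:attr}
Let Assumptions~\ref{ass} hold.
\begin{itemize}
\item[i)] There is a random attractor $\cA$, and $\cA(\omega)-Z(\omega)$ lies in a deterministic ball. Every point that has a backward orbit staying at bounded distance from $Z$ belongs to $\cA(\omega)$.
\item[ii)] The map $\phi(1,\omega,\cdot):X\to H^1$ is Lipschitz, with a constant independent of $\omega$ and $L$. As a map into $X$ it is Fr\'echet differentiable, and its derivative is Lipschitz uniformly in $\omega$.
\item[iii)] We have $\dim_f\cA(\omega)\le CL$, with $C$ independent of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:S} and~\eqref{eq:v}, the set $Z(\omega)+\{\|v\|_{H^1}\le C\sqrt L\}$ is compact and absorbing, so an attractor exists~\cite{FS}. It attracts the sum of $Z$ and any ball of $X$, which gives i). The Lipschitz bound in ii) follows from~\eqref{eq:S} and Gronwall's lemma. So does differentiability, since $F_0:X\to L^1$ has a Lipschitz Fr\'echet derivative.

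Let $R\ge1$ be a Lipschitz constant as in ii). On the $H^1$-ball of radius $R$, the frequencies larger than $8R$ have $X$-norm at most $1/8$. The remaining frequencies span a space of dimension at most $CL$. Hence this ball is covered by $e^{CL}$ balls of $X$ of radius $1/4$. Therefore $\phi(1,\omega,\cdot)$ maps any set of diameter $\delta$ into a union of $e^{CL}$ sets of diameter at most $\delta/2$. We iterate $m$ times, starting from $\cA(\theta_{-m}\omega)$, whose diameter is bounded independently of $m$. This proves iii).
\end{proof}

\subsection{Lyapunov exponents}

The Markov semigroup of~\eqref{eq:main} is strong Feller and irreducible~\cite{PZ}. Hence its stationary distribution, which exists by~\eqref{eq:S} and~\eqref{eq:v}, is unique, mixing and equivalent to all transition probabilities~\cite{DZ}. From now on $u$ denotes the two-sided adapted stationary solution, realized on an extension of $\Omega$. The time-one shift of $(u,W)$ is ergodic, and $u(t)-Z(\theta_t\omega)$ is bounded.

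Let $J_t=D\phi(t,\omega,u(0))$ be the solution operator of $\partial_tw=\partial_x^2w+DF(u)w$. It is compact for $t\ge1$, and $\|J_t\|\le e^{t\|DF\|_\infty}$. The Lyapunov exponents $\lambda_1\ge\lambda_2\ge\dots$ are defined by the almost surely constant limits
\[
\lambda_1+\dots+\lambda_k=\lim_{T\to\infty}\frac1T\log\|\wedge^kJ_T\|\in[-\infty,\infty).
\]
By bounded convergence,
\begin{equation}\label{eq:logplus}
(\lambda_1+\dots+\lambda_k)^+=\lim_{T\to\infty}\frac1T\,\E\log^+\|\wedge^kJ_T\|.
\end{equation}

\begin{theorem}[\cite{Rue2}, see also \cite{GVR}]\label{thm:unstable}
Consider a measurable cocycle of $C^1$ maps of a separable Hilbert space over an invertible ergodic transformation. Suppose that the maps fix $0$, that their derivatives are uniformly bounded and uniformly Lipschitz, and that the derivatives at $0$ are compact. Then the number $N_+$ of positive Lyapunov exponents at $0$, counted with multiplicity, is finite. Almost surely, the set of points having a backward orbit that converges to $0$ contains a bi-Lipschitz image of a ball in $\R^{N_+}$.
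\end{theorem}

We apply this to the maps $w\mapsto\phi(1,\omega,u(0)+w)-u(1)$. Together with Lemma~\ref{lem:attr} it yields
\begin{equation}\label{eq:upper}
N_+\le\dim_H\cA(\omega)\le\dim_f\cA(\omega)\le CL\qquad\text{almost surely.}
\end{equation}

\section{A lower bound for minors of linear evolution families}\label{sec:abstract}

This section is deterministic. From here until Theorem~\ref{thm:main}, $n$ is a large integer and $L\ge n$. The constants $c,C>0$ may change from line to line but do not depend on $n$, $L$ or the time horizon $T$. The symbol $o(1)$ refers to $n\to\infty$, uniformly in all other parameters.

\subsection{Averages over complex tori}

For a finite set $\cI$ and $R\in(0,\infty)^{\cI}$ let $\Sigma_R=\{z\in\C^\cI:|z_\alpha|=R_\alpha\text{ for all }\alpha\}$. We write $\Sigma_1$ if all radii equal one. Integrals over these tori are taken with respect to the uniform probability measure.

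\begin{lemma}\label{lem:torus}
Let $Y$ be holomorphic on $(\C\setminus\{0\})^\cI$. Suppose that
\[
Y(z)=e^{H(z)}\prod_{\alpha\in\cI}(z_\alpha/R_\alpha)^{d_\alpha}\qquad\text{for }z\in\Sigma_R,
\]
with integers $d_\alpha$ and a continuous function $H:\Sigma_R\to\C$. Then
\[
\int_{\Sigma_1}\log|Y|\ge\min_{\Sigma_R}\operatorname{Re}H-\sum_\alpha d_\alpha\log R_\alpha .
\]
\end{lemma}

\begin{proof}
Put $\widetilde Y(z)=Y(z)\prod_\alpha(R_\alpha/z_\alpha)^{d_\alpha}$. Since $\log|\widetilde Y|$ is plurisubharmonic, its mean over $\Sigma_{R'}$ is a convex function of $(\log R'_\alpha)_\alpha\in\R^\cI$. On a thin product of annuli around $\Sigma_R$ the function $\widetilde Y$ has no zeros. This set retracts onto $\Sigma_R$, so $H$ extends to a holomorphic logarithm of $\widetilde Y$ on it. For $R'$ close to $R$, the mean of this logarithm over $\Sigma_{R'}$ is its constant Laurent coefficient. Our convex function is therefore constant near $(\log R_\alpha)_\alpha$, and so it attains its global minimum there. Comparing with $\Sigma_1$ proves the claim.
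\end{proof}

\subsection{A linear chain with feedback}

Let $p_t$ be the heat kernel of $\partial_x^2$ on $\T_L$. We set
\[
g_j(t)=e^{-nt}\frac{(nt)^{j-1}}{(j-1)!},\qquad G_j(t,x)=\one_{t>0}\,g_j(t)p_t(x),\qquad G=G_n .
\]
By Stirling's formula, $G_*:=G(1,0)$ lies between $cn^{-1/2}$ and $Cn^{-1/2}$. For a bounded complex function $K$ on $[0,T]\times\T_L$, extended by zero, consider
\begin{equation}\label{eq:chain}
\partial_tw_1=(\partial_x^2-n)w_1+Kw_n,\qquad
\partial_tw_j=(\partial_x^2-n)w_j+nw_{j-1},\quad 2\le j\le n.
\end{equation}
If $w(0)=(\varphi,0,\dots,0)$, then
\begin{equation}\label{eq:volterra}
w_n=G*(\delta_0\otimes\varphi+Kw_n),
\end{equation}
where $*$ denotes convolution in space and time. The Neumann series for~\eqref{eq:volterra} converges for all $K$, so $w_n$ depends holomorphically on $K\in L^\infty$.

Let $k=\lfloor L/n\rfloor$ and $x_i=in$ for $1\le i\le k$. We denote by $Q_{m,i}\subset\R\times\T_L$ the closed square of side $1/n$ centered at $(m,x_i)$. For an integer $T\ge2$ put $\cI=\{1,\dots,T-1\}\times\{1,\dots,k\}$. Let $\varphi_i$ be the uniform probability density on $\{|x-x_i|\le1/(2n)\}$, and let $w^i$ solve~\eqref{eq:chain} with $w^i(0)=(\varphi_i,0,\dots,0)$. The minor we want to estimate is
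\begin{equation}\label{eq:Y}
Y[K]=\det\big(w_n^{i'}(T,x_i)\big)_{i,i'=1}^k .
\end{equation}

\begin{proposition}\label{prop:minor}
There are absolute constants $\eta>0$ and $n_0$ such that the following holds for $n\ge n_0$. For $\alpha\in\cI$, let $d_\alpha\ge1$ be an integer, and let $\kappa_\alpha$ be a bounded real function of constant sign, supported in $Q_\alpha$, with $a_\alpha:=\int|\kappa_\alpha|\in(0,n^{66}]$. Let $K_z$ be a Laurent polynomial in $z=(z_\alpha)_{\alpha\in\cI}$ with coefficients in $L^\infty([0,T]\times\T_L)$. Assume that, pointwise,
\begin{equation}\label{eq:leading}
\Big|K_z-\sum_\alpha z_\alpha^{d_\alpha}\kappa_\alpha\Big|\le\eta\sum_\alpha|z_\alpha|^{d_\alpha}|\kappa_\alpha|+n^{65}
\qquad\text{whenever all }|z_\alpha|\ge1.
\end{equation}
Then
\[
\int_{\Sigma_1}\log|Y[K_z]|\ge\sum_{\alpha\in\cI}\log a_\alpha+kT\log(G_*/2).
\]
\end{proposition}

\begin{proof}
Let $\rho=n^{66}$ and $\mu=\rho G_*$. Define $R_\alpha\ge1$ by $a_\alpha R_\alpha^{d_\alpha}=\rho$, and take $z\in\Sigma_R$. With the probability densities $\nu_\alpha=|\kappa_\alpha|/a_\alpha$ and the unimodular numbers $\vartheta_\alpha=\operatorname{sign}(\kappa_\alpha)(z_\alpha/R_\alpha)^{d_\alpha}$, condition~\eqref{eq:leading} reads
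\begin{equation}\label{eq:Kz}
\Big|\rho^{-1}K_z-\sum_{\alpha\in\cI}\vartheta_\alpha\nu_\alpha\Big|\le\eta\sum_{\alpha\in\cI}\nu_\alpha+\frac1n .
\end{equation}
We also set $\nu_{0,i}=\delta_0\otimes\varphi_i$, $\vartheta_{0,i}=1$ and $\nu_{T,i}=\delta_{(T,x_i)}$. We equip $\C^k$ with the maximum norm. For $v^0\in\C^k$, the function $\widetilde w=\rho\mu^{-t}\sum_iv^0_iw^i_n$ solves
\begin{equation}\label{eq:tilde}
\widetilde w=\Gamma*\Big(\sum_iv_i^0\nu_{0,i}+\rho^{-1}K_z\widetilde w\Big),\qquad\Gamma(t,x):=\rho\mu^{-t}G(t,x).
\end{equation}

\emph{Step 1: the kernel.} For $t>0$ we have $\Gamma(t,x)=q(t)p_t(x)/p_1(0)$, where
\[
q(t)=t^{-1}(te^{1-t})^n\mu^{1-t}.
\]
Since $\log\mu=O(\log n)$, we have $q\le C$ on $[3/4,5/4]$ and $q(t)=1+o(1)$ for $|t-1|\le1/n$. For $|t-1|\ge1/4$ we have $(1+t^{-1/2})q(t)\le e^{-cn}8^{-t}$. The points $x_i$ are $n$-separated, so
\[
\sum_i\sup_{|x'-x_i|\le1}p_t(x-x')\le C(1+t^{-1/2}).
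\]
It follows that $\int4^t\,\Gamma\le C$ and that, for every $\xi=(t,x)$,
\begin{equation}\label{eq:kernel1}
\sum_i\sup_{\xi'\in Q_{m,i}}\Gamma(\xi-\xi')\le C\,8^{m-t}.
\end{equation}
If $|t-m-1|\ge1/2$, the constant in~\eqref{eq:kernel1} can be replaced by $o(1)$. Moreover, for $\xi\in Q_{m,i}$,
\begin{equation}\label{eq:kernel2}
\sup_{\xi'\in Q_{m-1,i}}|\Gamma(\xi-\xi')-1|+\sum_{i'\ne i}\ \sup_{\xi'\in Q_{m-1,i'}}\Gamma(\xi-\xi')=o(1).
\end{equation}

\emph{Step 2: an invariant cone.} For $1\le m\le T$ define $v^m\in\C^k$ by $v^m_i=\int\widetilde w~\txtd\nu_{m,i}$, and let $A_m$ be the supremum of $|\widetilde w|$ over $\bigcup_iQ_{m,i}$. Put $A_0=|v^0|$ and
\[
A^*_m=\max_{0\le m'\le m}4^{m'-m}A_{m'},\qquad
N_m=\sup_{0\le t\le m+1/(2n)}4^{t-m}\|\widetilde w(t)\|_\infty<\infty .
\]
For $\eta\le1$, the relations~\eqref{eq:Kz}--\eqref{eq:kernel1} give $N_m\le CA^*_m+CN_m/n$. Hence $N_m\le CA^*_m$.

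Now evaluate~\eqref{eq:tilde} at $\xi\in Q_{m,i}$. By~\eqref{eq:kernel2}, the terms $\vartheta_{m-1,i'}\nu_{m-1,i'}$ together contribute $\vartheta_{m-1,i}v_i^{m-1}+o(1)A^*_m$. The terms $\vartheta_{m',i'}\nu_{m',i'}$ with $m'\ne m-1$ contribute $o(1)A^*_m$. The error in~\eqref{eq:Kz} contributes at most $C\eta A^*_m+CN_m/n$. We fix $\eta$ small and then $n_0$ large, and obtain
\begin{equation}\label{eq:step}
|\widetilde w(\xi)-\vartheta_{m-1,i}v_i^{m-1}|\le\tfrac14A^*_m\qquad\text{for }\xi\in Q_{m,i}.
\end{equation}
We claim that $A^*_m\le4|v^m|$ for all $m$. This is clear for $m=0$. If it holds for $m-1$, then~\eqref{eq:step} gives
\[
A^*_m=\max\{A_m,A^*_{m-1}/4\}\le|v^{m-1}|+\tfrac14A^*_m,
\]
so that $A^*_m\le\frac43|v^{m-1}|$. Writing $\Theta_m=\operatorname{diag}(\vartheta_{m,i})_i$ and integrating~\eqref{eq:step} against $\nu_{m,i}$, we get
\begin{equation}\label{eq:cone}
|v^m-\Theta_{m-1}v^{m-1}|\le\tfrac13|v^{m-1}|.
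\end{equation}
Thus $|v^m|\ge\frac23|v^{m-1}|\ge\frac12A^*_m$, which closes the induction.

\emph{Step 3: the determinant.} Write $v^m=V_mv^0$, where the matrices $V_m$ depend continuously on $z\in\Sigma_R$. By~\eqref{eq:cone} they are invertible, and
\[
V_m=\Theta_{m-1}(\mathrm{Id}+E_m)V_{m-1}
\]
with continuous matrices $E_m$ of operator norm at most $1/3$. The function $\operatorname{tr}\log(\mathrm{Id}+E_m)$ is a continuous logarithm of $\det(\mathrm{Id}+E_m)$, and its real part is at least $-k\log2$. Since $Y[K_z]=(\mu^T/\rho)^k\det V_T$, Lemma~\ref{lem:torus} applies with
\[
\operatorname{Re}H\ge kT\log(\mu/2)-k\log\rho .
\]
It remains to subtract $\sum_\alpha d_\alpha\log R_\alpha=k(T-1)\log\rho-\sum_\alpha\log a_\alpha$.
\end{proof}

\section{Random attractors for a reaction-diffusion system}\label{sec:main}

Fix an integer $r\ge3$. Let $s\in C^r(\R)$ be a $4$-periodic function such that $s(y)=y$ on $[-1,1]$ and $s$ is a polynomial on $[1,3]$. Such a function exists by Hermite interpolation. We call the closed intervals between consecutive odd integers \emph{pieces}. On each piece, $s$ is a translate of one of two non-constant polynomials. Constants may depend on $s$.

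We set $M=n^4$, $\gamma=n^{60}$ and
\[
f(y,a)=\gamma\big[s(y_1)\sin(Ma)-s(y_2)\cos(Ma)\big],\qquad y\in\R^2,\ a\in\R .
\]
The unknown $u=(u_1,\dots,u_n,y_1,y_2)$ has $\ell=n+2$ components, and the system is
\begin{equation}\label{eq:system}
\begin{cases}
\txtd u_1=[\partial_x^2u_1-nu_1+f(y,u_n)]~\txtd t+\txtd W^1,\\
\txtd u_j=[\partial_x^2u_j-nu_j+nu_{j-1}]~\txtd t+\txtd W^j,&2\le j\le n,\\
\txtd y_b=[\partial_x^2y_b-\gamma y_b]~\txtd t+\txtd B^b,&b=1,2.
\end{cases}
\end{equation}
Here $W^1,\dots,W^n,B^1,B^2$ are independent cylindrical Wiener processes. This is~\eqref{eq:main} with $\sigma=1$ and a reaction term $F$ which satisfies Assumptions~\ref{ass}.

Let $u$ be the stationary solution and $(e_1,e_2)=(\cos Mu_n,\sin Mu_n)$. Solutions of the linearized equation with vanishing $y$-components satisfy~\eqref{eq:chain} with
\begin{equation}\label{eq:K}
K=\gamma M\big[s(y_1)e_1+s(y_2)e_2\big].
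\end{equation}

\subsection{Regularity of the stationary solution}

The field $y$ is Gaussian, and each $y_b(t,x)$ is centered with variance between $c\gamma^{-1/2}$ and $C\gamma^{-1/2}$. Hence the forcing $f$ is pointwise large. We first show that its averages are nevertheless of the same size as those of white noise.

\begin{lemma}\label{lem:forcing}
For $q\ge2$ and every deterministic $\Psi\in(L^1\cap L^2)(\R\times\T_L)$,
\[
\Big\|\int\Psi\,f(y,u_n)\Big\|_{L^q(\Omega)}\le C_q\big(\|\Psi\|_{L^1}+\|\Psi\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
We abbreviate $f=f(y,u_n)$. The mild formulation gives
\begin{equation}\label{eq:mild}
u_j=G_j*f+\sum_{i=1}^jG_{j-i+1}*\dot W^i,\qquad1\le j\le n.
\end{equation}
Define
\[
u^\flat(t)=u_n(t)-\int_0^{1/2}g_n(t')e^{t'\partial_x^2}f(t-t')~\txtd t',\qquad
y^\flat(t)=\int_{t-1/2}^te^{(t-t')(\partial_x^2-\gamma)}~\txtd B_{t'} .
\]
Since $|f|\le C\gamma$ and $\int_0^{1/2}g_n\le e^{-cn}$, we have $|u_n-u^\flat|\le C\gamma e^{-cn}$. At each point, Gaussian estimates give $\|s(y_b)-y_b\|_{L^q(\Omega)}+\|y_b-y_b^\flat\|_{L^q(\Omega)}\le C_q/\gamma$. Hence, with the unit vector $e^\flat=(\sin Mu^\flat,-\cos Mu^\flat)$,
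\[
\|f-\gamma\,y^\flat\cdot e^\flat\|_{L^q(\Omega)}\le C_q .
\]
This difference contributes at most $C_q\|\Psi\|_{L^1}$.

Let $\mathcal H_t$ be generated by $u$ and the increments of $B$ up to time $t$, together with the entire paths of $W^1,\dots,W^n$. Then $B$ is an $(\mathcal H_t)$-Wiener process, and $e^\flat(t)$ is $\mathcal H_{t-1/2}$-measurable by~\eqref{eq:mild}. The stochastic Fubini theorem yields
\[
\int\Psi\,\gamma\,y^\flat\cdot e^\flat=\int_\R\Big\langle\int_{t'}^{t'+1/2}\gamma\,e^{(t-t')(\partial_x^2-\gamma)}\big[\Psi(t)e^\flat(t)\big]~\txtd t,\ \txtd B_{t'}\Big\rangle .
\]
The integrand is adapted. By Young's inequality its space-time $L^2$-norm is at most $\|\Psi\|_{L^2}$. The Burkholder-Davis-Gundy inequality completes the proof.
\end{proof}

We write $[\,\cdot\,]_Q$ for the H\"older seminorm of exponent $1/5$ on a square $Q\subset\R\times\T_L$.

\begin{lemma}\label{lem:holder}
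For every square $Q$ of side at most one,
\[
\E[u_n]_Q\le Cn,\qquad\E[y]_Q\le C,\qquad\P\big(\sup\nolimits_Q|y|>1/2\big)\le C/n .
\]
\end{lemma}

\begin{proof}
We have $\|G_j\|_{L^1}=1/n$ and $\sum_{j\le n}g_j\le1$. Therefore
\[
\sum_{j\le n}\|G_j\|_{L^2}^2\le\int_0^\infty\sum_{j\le n}g_j(t)\,p_{2t}(0)~\txtd t\le C .
\]
By~\eqref{eq:mild} and Lemma~\ref{lem:forcing}, $\|u_{n-1}(\xi)\|_{L^q(\Omega)}\le C_q$ for every point $\xi$.

For $a\ge1$ and $|\xi|\le2$, the kernel $\one_{t>0}e^{-at}p_t(x)$ differs from its translate by $\xi$ by at most $C|\xi|^{1/4}$, both in $L^1$ and in $L^2$, uniformly in $a$. From $u_n=nG_1*u_{n-1}+G_1*\dot W^n$ and the mild formula for $y$ we get
\[
\|u_n(\xi)-u_n(\xi')\|_{L^q(\Omega)}\le C_qn|\xi-\xi'|^{1/4},\qquad
\|y(\xi)-y(\xi')\|_{L^q(\Omega)}\le C_q|\xi-\xi'|^{1/4}.
\]
Kolmogorov's theorem gives the first two bounds. For the third, take a grid of mesh $n^{-5}$ in $Q$. By Chebyshev's inequality, $|y|$ exceeds $1/4$ at some grid point with probability at most $Cn^{10}\gamma^{-1/2}$. Within a grid cell, $y$ varies by at most $C[y]_Q/n$.
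\end{proof}

\subsection{Independent phases}

Fix integers $T\ge2$ and $j_*\ge1$. For each $\alpha\in\cI$ choose disjoint closed squares $Q_{\alpha,j}\subset Q_\alpha$, $j\ge0$, of side $2^{-j}/(4n)$. We divide $Q_{\alpha,0}$ into congruent square \emph{cells} of side $n^{-30}/4$. The \emph{bump} of a square is the rescaled copy of a fixed non-zero function in $C_c^\infty((0,1)^2;[0,1])$.

To each $\beta=(\alpha,j)$ we attach an index $b\in\{1,2\}$ and a function $\chi_\beta$. Ties are broken by a fixed rule.
\begin{itemize}
\item If $j=0$, choose $b$ and a sign $\pm$ so as to maximize the number of cells on which $\pm e_b\ge1/2$. Let $\chi_\beta$ be the sum of the bumps of these cells. If there are no such cells, use the bump of the first cell.
\item If $j\ge1$, choose $b$ with $|e_b|\ge2^{-1/2}$ at the center of $Q_\beta$, and let $\chi_\beta$ be the bump of $Q_\beta$.
\end{itemize}
We put $h_\beta=4^{-j}\gamma^{-1}\chi_\beta$ and regard it as a perturbation of the component $y_b$ of $y$. It is a function of $u_n$ and takes finitely many values. With $\cD=\partial_t-\partial_x^2+\gamma$ we have $|\cD h_\beta|\le C$. Since $Q_\beta$ has area at most $n^{-2}$, for large $n$ this gives
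\begin{equation}\label{eq:h}
\|\cD h_\beta\|_{L^2}\le1,\qquad\|\gamma h_\beta\|_\infty\le4^{-j}.
\end{equation}
We also introduce the following events.
\begin{itemize}
\item $\mathcal E_{\alpha,0}$: the oscillation of $Mu_n$ on each cell is at most $1/5$, and $|y|\le1/2$ on $Q_{\alpha,0}$.
\item $\mathcal E_{\alpha,j}$ for $j\ge1$: the oscillation of $Mu_n$ on $Q_{\alpha,j}$ is at most $1/5$, and on $Q_{\alpha,j}$ both $y_1$ and $y_2$ stay at distance greater than $4^{-j}$ from the odd integers.
\end{itemize}
The level $j=0$ will produce the growth. The levels $j\ge1$ are used only in the rare squares where $\mathcal E_{\alpha,0}$ fails. We have
\begin{equation}\label{eq:events}
\P(\mathcal E_{\alpha,0}^c)\le C/n,\qquad\P(\mathcal E_{\alpha,j}^c)\le Cn^{15}2^{-j/10}.
\end{equation}
Indeed, the oscillation of $Mu_n$ is at most $Mn^{-6}[u_n]_{Q_\alpha}$ on a cell and at most $M2^{-j/5}[u_n]_{Q_\alpha}$ on $Q_{\alpha,j}$, so Lemma~\ref{lem:holder} applies. By the same lemma, the oscillation of $y$ on $Q_{\alpha,j}$ exceeds $2^{-j/10}$ with probability at most $C2^{-j/10}$. Finally, the Gaussian value of $y_b$ at the center lies within $2\cdot2^{-j/10}$ of an odd integer with probability at most $C\gamma^{1/4}2^{-j/10}$.

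In what follows $\beta$ ranges over the finite set $\cI\times\{0,\dots,j_*\}$.

\begin{lemma}\label{lem:phases}
On an extension of the probability space there is a $\sigma$-algebra $\cG$ such that, on $[0,T]\times\T_L$,
\[
y=\bar y+\sum_\beta\tau_\beta\cos(\psi_\beta)\,h_\beta .
\]
Here the fields $u_1,\dots,u_n,\bar y$ and the numbers $\tau_\beta\in(0,1/2]$ are $\cG$-measurable. The angles $\psi_\beta$ are uniformly distributed on $[0,2\pi)$, mutually independent and independent of $\cG$. Moreover,
\begin{equation}\label{eq:tau}
\E\big[\one_{\mathcal E_\beta}\log^2\tau_\beta\big]\le C,
\end{equation}
where $C$ does not depend on $\beta$ or $j_*$.
\end{lemma}

\begin{proof}
All fields are restricted to $[0,T]\times\T_L$. We write $U=(u_1,\dots,u_n)$.

\emph{Step 1: conditional independence.} Let $\widetilde W^1=W^1+\int_0^\cdot f~\txtd t$, which is a function of $u_1$. Since $f$ is bounded, Girsanov's theorem gives a measure $\widetilde\P$ with
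\begin{equation}\label{eq:girsanov}
\frac{\txtd\P}{\txtd\widetilde\P}=\exp\Big(\int f(y,u_n)~\txtd\widetilde W^1-\frac12\int f(y,u_n)^2\Big)
\end{equation}
under which $\widetilde W^1,W^2,\dots,W^n,B$ are independent Wiener processes, independent of $u(0)$. Under $\widetilde\P$, the process $B$ is independent of $(U,y(0))$.

Suppose first that the $h_\beta$ are deterministic, equal to one of their finitely many possible configurations. Set
\[
\zeta_\beta=\|\cD h_\beta\|_{L^2}^{-2}\int\cD h_\beta~\txtd B,\qquad y^\perp=y-\sum_\beta\zeta_\beta h_\beta .
\]
The functions $\cD h_\beta$ have disjoint supports, and the covariance of $y(\xi)$ and $\int\cD h_\beta~\txtd B$ equals $h_\beta(\xi)$. So under $\widetilde\P$ the $\zeta_\beta$ are independent Gaussian variables, independent of $\cG_0=\sigma(U,y^\perp)$. The exponent in~\eqref{eq:girsanov} is the sum of a $\cG_0$-measurable term and of integrals over the disjoint squares $Q_\beta$, each of which involves only one $\zeta_\beta$. Hence under $\P$, conditionally on $\cG_0$, the $\zeta_\beta$ are independent, with densities
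\begin{equation}\label{eq:density}
\varrho_\beta(v)\propto\exp\Big(-\frac{v^2}2\|\cD h_\beta\|_{L^2}^2+\int_{Q_\beta}f(y^\perp+vh_\beta,u_n)~\txtd\widetilde W^1-\frac12\int_{Q_\beta}f(y^\perp+vh_\beta,u_n)^2\Big).
\end{equation}
The stochastic integral is an It\^o integral in the filtration enlarged by the whole path of $y$. It has a $C^2$ version in $v$ because $s\in C^3$, and we may substitute $v=\zeta_\beta$ because $\zeta_\beta$ is measurable at time zero in that filtration.

The actual choice of $(h_\beta)$ is a function of $U$. We use the construction above on each event on which this choice is constant. The conditional independence and~\eqref{eq:density} then remain valid.

\emph{Step 2: slopes of the densities.} Let $\Phi_\beta(v)=\log\varrho_\beta(\zeta_\beta+v)-\log\varrho_\beta(\zeta_\beta)$ and $S_\beta=\sup_{|v|\le1}|\Phi_\beta'(v)|$. We show that
\begin{equation}\label{eq:slope}
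\E\big[\one_{\mathcal E_\beta}S_\beta^2\big]\le C .
\end{equation}
Let $j\ge1$. Then $h_\beta$ takes only two values, and it suffices to treat each of them as deterministic. With $D_v=f(y+vh_\beta,u_n)-f(y,u_n)$,
\[
\Phi_\beta(v)=-v\int\cD h_\beta~\txtd B-\frac{v^2}2\|\cD h_\beta\|_{L^2}^2+\int D_v~\txtd W^1-\frac12\int D_v^2 .
\]
By~\eqref{eq:h}, the adapted fields $D_v$, $\partial_vD_v$ and $\partial_v^2D_v$ are bounded by $C\one_{Q_\beta}$ for $|v|\le1$. It\^o's isometry gives $\E\|\Phi_\beta'\|^2_{H^1(-1,1)}\le C$, which implies~\eqref{eq:slope}.

Let $j=0$. On $\mathcal E_\beta$ and for $|v|\le1$, the components of $y+vh_\beta$ stay in $[-1,1]$ on $Q_\beta$, where $s$ is linear. By~\eqref{eq:density} and~\eqref{eq:h}, $\Phi_\beta$ is then quadratic on $[-1,1]$ with $|\Phi_\beta''|\le2$. Consequently, on $\mathcal E_\beta$,
\[
S_\beta\le|\Phi_\beta'(0)|+2\le\max\{\Phi_\beta(1),\Phi_\beta(-1)\}+3 .
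\]
Since $\E[e^{\Phi_\beta(\pm1)}\mid\cG_0]=\int\varrho_\beta(v\pm1)\,\txtd v=1$, we get $\E[\one_{\mathcal E_\beta}e^{S_\beta}]\le2e^3$. This proves~\eqref{eq:slope}.

\emph{Step 3: the angles.} Take additional independent variables $\Upsilon_\beta$, uniform on $(0,1)$. Let $I_\beta$ be the connected component containing $\zeta_\beta$ of the open set
\[
\{v\in\R\setminus\Z:\varrho_\beta(v)>\Upsilon_\beta\varrho_\beta(\zeta_\beta)\}.
\]
Given $\cG_0$, the pairs $(\zeta_\beta,\Upsilon_\beta\varrho_\beta(\zeta_\beta))$ are independent, and each is uniformly distributed under the graph of $\varrho_\beta$. So, given $\cG_0$ and all the intervals $I_\beta$, the $\zeta_\beta$ are independent and uniform on $I_\beta$. By the definition of $S_\beta$,
\begin{equation}\label{eq:I}
\min\{1,\log(1/\Upsilon_\beta)/S_\beta\}\le|I_\beta|\le1 .
\end{equation}
A uniform variable on $[-1,1]$ is distributed as one coordinate of a uniform point on the two-sphere. After a further extension of the probability space we can therefore write
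\[
\zeta_\beta=\bar\zeta_\beta+\tfrac12|I_\beta|\,r_\beta\cos\psi_\beta .
\]
Here $\bar\zeta_\beta$ is the midpoint of $I_\beta$, the angle $\psi_\beta$ is uniform, and $(1-r_\beta^2)^{1/2}$ is uniform on $(0,1)$, with $r_\beta>0$. All the $r_\beta$ and $\psi_\beta$ are independent of each other, of $\cG_0$ and of the intervals.

Let $\cG$ be generated by $\cG_0$ and all $I_\beta$ and $r_\beta$. Put $\tau_\beta=|I_\beta|r_\beta/2$ and $\bar y=y^\perp+\sum_\beta\bar\zeta_\beta h_\beta$. The variables $\log r_\beta$ and $\log\log(1/\Upsilon_\beta)$ are square integrable, so~\eqref{eq:tau} follows from~\eqref{eq:slope} and~\eqref{eq:I}.
\end{proof}

\subsection{Lyapunov exponents and dimension of the attractor}

\begin{proposition}\label{prop:sum}
If $n$ is sufficiently large, then for every $L\ge n$ the Lyapunov exponents of~\eqref{eq:system} satisfy
\[
\lambda_1+\dots+\lambda_k\ge k\log n,\qquad k=\lfloor L/n\rfloor .
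\]
\end{proposition}

\begin{proof}
We use the representation of Lemma~\ref{lem:phases}.

\emph{Step 1: one angle in each square.} Call $\beta$ \emph{admissible} if two conditions hold on $\supp h_\beta$: the function $e_b$ has a constant non-zero sign, and all the values $\bar y_b+\tau_\beta\cos(\psi)h_\beta$, $\psi\in\R$, lie in a single piece. Suppose that on this piece $s$ has degree $d_\beta$ and leading coefficient $\pi_\beta$. We then set
\[
\kappa_\beta=\gamma M\,e_b\,\pi_\beta\,(\tau_\beta h_\beta/2)^{d_\beta},\qquad a_\beta=\int|\kappa_\beta|\le C\gamma M .
\]
The function $\kappa_\beta$ has constant sign. If $\beta$ is not admissible, we put $a_\beta=0$. For each $\alpha\in\cI$ we select the first $\beta=(\alpha,j)$ that maximizes $a_\beta$, and denote the corresponding quantities by $a_\alpha,\kappa_\alpha,d_\alpha,\psi_\alpha$. The selection is $\cG$-measurable.

Assume that all $a_\alpha$ are positive. We condition on $\cG$ and on the angles that were not selected. Then~\eqref{eq:K} is a Laurent polynomial $K_z$ in the variables $z_\alpha=e^{\mathrm i\psi_\alpha}$, and $z$ is uniformly distributed on $\Sigma_1$. On the support of a selected $h_\beta$, the factor $s(y_b)$ equals $P(v+v')$, where $P$ is one of our two polynomials,
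\[
v=\tfrac12\tau_\beta h_\beta z_\alpha,\qquad v'=\bar y_b-4l+\tfrac12\tau_\beta h_\beta z_\alpha^{-1},
\]
and $l\in\Z$ is such that $\bar y_b-4l\in[-1,3]$. For $|z_\alpha|\ge1$ we have $|v'|\le4$. Young's inequality then gives
\[
|P(v+v')-\pi_\beta v^{d_\beta}|\le\eta\,|\pi_\beta|\,|v|^{d_\beta}+C,
\]
with $\eta$ from Proposition~\ref{prop:minor}. All other contributions to $K_z$ are bounded by $C\gamma M=Cn^{64}$. Hence~\eqref{eq:leading} holds for large $n$. Proposition~\ref{prop:minor} yields
\begin{equation}\label{eq:conditional}
\E\big[\log^+|Y[K]|\ \big|\ \cG\big]\ge\Xi^+,\qquad\Xi:=\sum_{\alpha\in\cI}\log a_\alpha+kT\log(G_*/2).
\end{equation}
This inequality is trivially true if some $a_\alpha$ vanishes.

\emph{Step 2: the size of $a_\alpha$.} Changing $\psi_\beta$ changes $y_b$ by at most $h_\beta\le4^{-j}/\gamma$. Moreover $2^{-1/2}-1/5>1/2$. It follows that $\beta$ is admissible on $\mathcal E_\beta$, and that $|e_b|\ge1/2$ on $\supp h_\beta$.

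On $\mathcal E_{\alpha,0}$ every cell satisfies one of the four inequalities $\pm e_1\ge1/2$, $\pm e_2\ge1/2$. So $\chi_{\alpha,0}$ uses at least a quarter of the cells, and $\int\chi_{\alpha,0}\ge cn^{-2}$. The relevant piece is $[-1,1]$, and hence
\[
a_{\alpha,0}\ge cMn^{-2}\tau_{\alpha,0}=cn^2\tau_{\alpha,0}.
\]
On $\mathcal E_\beta$ with $j\ge1$ we have $a_\beta\ge c\,(\tau_\beta4^{-j}/\gamma)^{d_\beta}4^{-j}n^{-2}$. In both cases
\[
\log a_\beta\ge2\log n-\Delta_\beta\quad\text{on }\mathcal E_\beta,\qquad
\Delta_\beta:=C\big(1+|\log\tau_\beta|+\one_{j\ge1}(j+\log n)\big).
\]
Let $j_\alpha$ be the least $j\ge0$ for which $\mathcal E_{\alpha,j}$ occurs. By~\eqref{eq:events} it is almost surely finite. The Cauchy-Schwarz inequality, \eqref{eq:events} and~\eqref{eq:tau} give
\[
\sum_{j\le j_*}\E\big[\one_{j_\alpha=j}\Delta_{\alpha,j}\big]\le C+C\sum_{j\ge1}(j+\log n)\min\{n^{-1},n^{15}2^{-j/10}\}^{1/2}\le C .
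\]
Let $\mathcal E$ be the event that $j_\alpha\le j_*$ for all $\alpha\in\cI$. Since $\Xi^+\ge\one_{\mathcal E}\Xi$, we infer from~\eqref{eq:conditional} that
\[
\E\log^+|Y[K]|\ge\P(\mathcal E)\big(2k(T-1)\log n+kT\log(G_*/2)\big)-CkT .
\]
The left-hand side does not depend on $j_*$, and $\P(\mathcal E)\to1$ as $j_*\to\infty$. Using $G_*\ge cn^{-1/2}$ we arrive at
\begin{equation}\label{eq:EY}
\E\log^+|Y[K]|\ge kT\big(\tfrac32\log n-C\big)-2k\log n .
\end{equation}

\emph{Step 3: conclusion.} The linearized flow from time $T-1$ to time $T$ maps $X$ into $H^1\subset L^\infty$, with a deterministic bound. So the point evaluations in~\eqref{eq:Y} are bounded functionals of the solutions at time $T-1$. Therefore
\[
|Y[K]|\le C(n,L)\,\|\wedge^kJ_{T-1}\| .
\]
We divide~\eqref{eq:EY} by $T$ and use~\eqref{eq:logplus}. This gives $(\lambda_1+\dots+\lambda_k)^+\ge k(\frac32\log n-C)$, which is at least $k\log n$ for large $n$.
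\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\sigma>0$ and $r\ge3$. There are an integer $\ell$, a reaction term $F\in C^r(\R^\ell;\R^\ell)$ satisfying Assumptions~\ref{ass}, and constants $c,C,L_0>0$ such that the following holds for~\eqref{eq:main} and every $L\ge L_0$.
\begin{itemize}
\item[i)] Without noise, every solution converges to $0$ exponentially fast.
\item[ii)] With noise, there is a unique stationary distribution. At least $cL$ of its Lyapunov exponents exceed $1$, at most $CL$ of them are positive, and
\[
cL\le\sum_{\lambda_i>0}\lambda_i\le CL .
\]
\item[iii)] The random attractor exists and satisfies, almost surely,
\[
cL\le\dim_H\cA(\omega)\le\dim_f\cA(\omega)\le CL .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Replacing $u$ by $\sigma u$ and $F$ by $\sigma F(\cdot/\sigma)$ reduces the statement to $\sigma=1$. We take the system~\eqref{eq:system}, with $n\ge3$ fixed so large that Proposition~\ref{prop:sum} applies, and put $L_0=n$. From now on constants may depend on $n$.

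Without noise, $y$ decays exponentially. Since $|f(y,a)|\le C|y|$, the components $u_1,\dots,u_n$ decay exponentially as well. This proves i).

Let $N_1$ be the number of exponents larger than $1$. All exponents are at most $\|DF\|_\infty$, so Proposition~\ref{prop:sum} gives
\[
k\log n\le N_1\|DF\|_\infty+k .
\]
As $k\ge L/(2n)$, we obtain $N_1\ge cL$. Finally, $N_1\le N_+$ and $N_1\le\sum_{\lambda_i>0}\lambda_i\le N_+\|DF\|_\infty$. Thus ii) and iii) follow from Section~\ref{sec:prelim}, in particular from~\eqref{eq:upper}.
\end{proof}

\begin{remark}
For any deterministic $u_0\in X$, the law of the solution at time $1$ is equivalent to the stationary distribution. Hence the linearization along this solution, started at time $1$, almost surely has the exponents described in Theorem~\ref{thm:main}. The instability is therefore seen from every initial datum.
\end{remark}

\begin{thebibliography}{99}\small
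\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein, S. Warzel. On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143, 2009.
\bibitem{Avi} A. Avila. Global theory of one-frequency Schr\"odinger operators. \emph{Acta Math.} 215, 2015.
\bibitem{BV} A.V. Babin, M.I. Vishik. \emph{Attractors of Evolution Equations}. North-Holland, 1992.
\bibitem{BBPS} J. Bedrossian, A. Blumenthal, S. Punshon-Smith. A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} 227, 2022.
\bibitem{BPS} J. Bedrossian, S. Punshon-Smith. Chaos in stochastic 2d Galerkin-Navier-Stokes. \emph{Comm. Math. Phys.} 405, 2024.
\bibitem{BGV} A. Blessing Neam\c{t}u, M. Ghani Varzaneh. Random attractors and synchronization for singular SPDEs. arXiv:2612.07482, 2026.
\bibitem{BSST} A. Blessing (Neam\c{t}u), T. Seitz, S. Sonner, B.Q. Tang. Pathwise mild solutions for superlinear stochastic evolution equations and their attractors. arXiv:2502.01209, 2025.
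\bibitem{BS} L.A. Bunimovich, Ya.G. Sinai. Spacetime chaos in coupled map lattices. \emph{Nonlinearity} 1, 1988.
\bibitem{CCLR} T. Caraballo, H. Crauel, J.A. Langa, J.C. Robinson. The effect of noise on the Chafee-Infante equation: a nonlinear case study. \emph{Proc. Amer. Math. Soc.} 135, 2007.
\bibitem{CLR} T. Caraballo, J.A. Langa, J.C. Robinson. A stochastic pitchfork bifurcation in a reaction-diffusion equation. \emph{Proc. R. Soc. Lond. A} 457, 2001.
\bibitem{ChE} D. Chemnitz, M. Engel. Positive Lyapunov exponent in the Hopf normal form with additive noise. \emph{Comm. Math. Phys.} 402, 2023.
\bibitem{CE} P. Collet, J.-P. Eckmann. Extensive properties of the complex Ginzburg-Landau equation. \emph{Comm. Math. Phys.} 200, 1999.
\bibitem{DZ} G. Da Prato, J. Zabczyk. \emph{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press, 1996.
\bibitem{Deb} A. Debussche. Hausdorff dimension of a random invariant set. \emph{J. Math. Pures Appl.} 77, 1998.
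\bibitem{FGS} F. Flandoli, B. Gess, M. Scheutzow. Synchronization by noise for order-preserving random dynamical systems. \emph{Ann. Probab.} 45, 2017.
\bibitem{FS} F. Flandoli, B. Schmalfuss. Random attractors for the 3D stochastic Navier-Stokes equation with multiplicative white noise. \emph{Stochastics Stochastics Rep.} 59, 1996.
\bibitem{GT} B. Gess, P. Tsatsoulis. Lyapunov exponents and synchronisation by noise for systems of SPDEs. \emph{Ann. Probab.} 52, 2024.
\bibitem{GVR} M. Ghani Varzaneh, S. Riedel. Oseledets splitting and invariant manifolds on fields of Banach spaces. \emph{J. Dynam. Differential Equations} 35, 2023.
\bibitem{Her} M.R. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.} 58, 1983.
\bibitem{KNS} C. Kuehn, A. Neam\c{t}u, S. Sonner. Random attractors via pathwise mild solutions for stochastic parabolic evolution equations. \emph{J. Evol. Equ.} 21, 2021.
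\bibitem{Mac} N. MacDonald. \emph{Time Lags in Biological Models}. Springer, 1978.
\bibitem{Neal} R.M. Neal. Slice sampling. \emph{Ann. Statist.} 31, 2003.
\bibitem{PR} M. Passare, H. Rullg{\aa}rd. Amoebas, Monge-Amp\`ere measures, and triangulations of the Newton polytope. \emph{Duke Math. J.} 121, 2004.
\bibitem{PZ} S. Peszat, J. Zabczyk. Strong Feller property and irreducibility for diffusions on Hilbert spaces. \emph{Ann. Probab.} 23, 1995.
\bibitem{Rou} J. Rougemont. Space-time invariant measures, entropy, and dimension for stochastic Ginzburg-Landau equations. \emph{Comm. Math. Phys.} 225, 2002.
\bibitem{Rue1} D. Ruelle. Large volume limit of the distribution of characteristic exponents in turbulence. \emph{Comm. Math. Phys.} 87, 1982.
\bibitem{Rue2} D. Ruelle. Characteristic exponents and invariant manifolds in Hilbert space. \emph{Ann. of Math.} 115, 1982.
\bibitem{SS} E. Sorets, T. Spencer. Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic potentials. \emph{Comm. Math. Phys.} 142, 1991.
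\bibitem{TZ} D. Turaev, S. Zelik. Analytical proof of space-time chaos in Ginzburg-Landau equations. \emph{Discrete Contin. Dyn. Syst.} 28, 2010.
\end{thebibliography}

\end{document}
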